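\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OS}{\mathcal{O}_{K,\mathcal{S}}}
\newcommand{\Rdio}{\mathbf{Rdio}}

\begin{document}

\title[A short proof of Nguyen's criterion]{A short proof of the transcendence
criterion for the refined Diophantine exponent}
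\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2026, Nguyen defined the refined Diophantine exponent of an infinite word and
used it to prove a transcendence criterion for series whose coefficients repeat
up to some noise. We give a short proof of this criterion in full generality.
The original proof separates the blocks of noise by long gaps, applies the
Subspace Theorem, and then invokes a result of Lenstra on sparse polynomials. We
replace the gaps and the sparse polynomials by the choice of a shortest linear
relation. A quantitative form of the same argument gives Nguyen's transcendence
measure with a smaller exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ba=a_0a_1\cdots$ be a word whose letters lie in a number field $K$, and
let $\beta\in K$. Long repetitions in $\ba$ produce good approximations in $K$
to the sum
\[
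\xi=\sum_{i\geq0}a_i\beta^{-i},
\]
and one then expects $\xi$ to be transcendental unless it belongs to $K$.
Ferenczi and Mauduit~\cite{FM} confirmed this for Sturmian words in integer
bases. Using the Subspace Theorem, Adamczewski, Bugeaud and Luca~\cite{ABL} and
Adamczewski and Bugeaud~\cite{AB07} obtained general criteria based on exact
repetitions.

For a general base, exact repetitions are often too short, and mismatches have
to be allowed. They can be handled as additional variables in the Subspace
Theorem. This idea is found in the work of Corvaja and Zannier~\cite{CZ} on
lacunary series, in that of Bell, Diller and Jonsson~\cite{BDJ} on dynamical
degrees, and in the study of stuttering and echoing words~\cite{LOW,KLOSW}.
Nguyen~\cite{Ng} brought these situations together by means of the following
exponent. Throughout, intervals are intervals of integers and may be empty.

\begin{definition}[\cite{Ng}]\label{def:rdio}
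Let $\rho\geq1$. The word $\ba$ satisfies Condition $(*)_\rho$ if to each
$\epsilon>0$ one can attach an integer $\delta\geq0$ and integer sequences
$(r_n)$, $(s_n)$, $(t_n)$ such that
\begin{itemize}
\item[(i)] $-1\leq r_n<s_n<t_n$, $\ t_n\geq\rho s_n$, and $s_n-r_n\to\infty$;
\item[(ii)] for large $n$, the set
$\{1\leq i\leq t_n-s_n: a_{r_n+i}\neq a_{s_n+i}\}$ is covered by $\delta$
subintervals of $[1,t_n-s_n]$ whose union has at most $\epsilon(t_n-s_n)$
elements.
\end{itemize}
The \emph{refined Diophantine exponent} $\Rdio(\ba)$ is the supremum of all such
$\rho$.
\end{definition}

Our aim is a short proof of the main theorem of~\cite{Ng}. Absolute values and
the heights $\HH$ and $\hh=\log\HH$ are normalized as in \S\ref{sec:prereq}.

\begin{customtheorem}{A}[Nguyen]\label{thm:A}
Let $v$ be a place of a number field $K$, let $\beta\in K$ satisfy
$|\beta|_v>1$, and let $\cS$ be a finite set of places that includes the
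archimedean ones. Suppose that the letters of $\ba$ are $\cS$-integers of $K$,
that $\hh(a_i)=o(i)$, and that
\[
\Rdio(\ba)>\frac{\log\HH(\beta)}{\log|\beta|_v}.
\]
Then $\xi=\sum_{i\geq0}a_i\beta^{-i}\in K_v$ is transcendental or belongs to
$K$.
\end{customtheorem}

In~\cite{Ng}, the Subspace Theorem yields a linear relation between two powers
of $\beta$ and several block sums, and the difficulty is to show that the
mismatch blocks do not occur in it. For this, the intervals are merged and the
repetition is shifted so as to create long gaps \cite[Lemmas~2.4 and~2.5]{Ng}.
Vanishing blocks are set aside. The relation is then read as a sparse polynomial
equation, which is split at the gaps by a result of Lenstra~\cite{Le}, and a
passage to the limit ends the proof. The recent proof of Seo and
Steiner~\cite[\S3]{SS}, which concerns echoing words over a finite alphabet,
also rests on gaps and on Lenstra's result.

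We use none of these steps, because we never need to know which blocks occur in
the relation. Any block that occurs can be eliminated. The relation is defined
over $K$, so the elimination changes the leading coefficient $\xi$ of our linear
form only by an element of $K$. If $\xi\notin K$, this coefficient never
vanishes, and the Subspace Theorem applies again with fewer variables. Starting
from a smallest set of blocks therefore gives a contradiction at once. The
Subspace Theorem is the only external result needed.

The block variables and their estimates are those of the works cited above. The
reformulation in Lemma~\ref{lem:blocks} is close to \cite[Definition~2.5]{SS},
and we follow~\cite{SS} in letting the linear form replace a coordinate that is
a power of $\beta$. Eliminating a variable and reapplying the Subspace Theorem
is a classical device for sums of $\cS$-units; see~\cite{Ev,CZ}. What we add is
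the observation that, when $\xi\notin K$, this device requires no separation or
non-vanishing of the blocks.

The argument can be made quantitative. As in~\cite{Ng}, say that $\ba$ satisfies
Condition $(**)_\rho$ if, for each $\epsilon>0$, the sequences of
Definition~\ref{def:rdio} can be chosen with
\[
r_n\ll s_n-r_n,\qquad t_n\ll s_n,\qquad t_{n+1}\ll t_n\qquad(n\to\infty).
\]

\begin{customtheorem}{B}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that $\ba$ satisfies $(**)_\rho$
for some $\rho>\log\HH(\beta)/\log|\beta|_v$. There is $c>0$ such that, for all
$d\geq1$ and all algebraic $\alpha\notin K$ of degree at most $d$,
\[
|\xi-\alpha|_v\geq\bigl(2\HH(\alpha)\bigr)^{-(2d)^{c\log\log4d}}.
\]
\end{customtheorem}

This implies \cite[Theorem~B]{Ng}, where the exponent is
$(2d)^{c(\log4d)(\log\log4d)}$. The proof follows the general scheme of
Adamczewski and Bugeaud~\cite{AB10}. The saving comes from combining the
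elimination with the interval theorem of Evertse and Ferretti~\cite{EF}, which
is a sharper tool than the one used in~\cite{Ng}. See~\cite{St} for a recent
application of their result to complexity bounds.

Section~\ref{sec:rdio} restates Condition $(*)_\rho$ in terms of the period
$s_n-r_n$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}.
Section~\ref{sec:B}, which is not needed for Theorem~\ref{thm:A}, contains the
proof of Theorem~\ref{thm:B}.

\section{Refined Diophantine exponent}\label{sec:rdio}

We put $a_i=0$ for $i<0$, and we count the prefix $a_0\cdots a_{s_n}$ as one
more block of mismatches.

\begin{lemma}\label{lem:blocks}
Suppose that $\ba$ satisfies $(*)_\rho$, and let $\theta>1/\rho$. There are an
integer $m$ and positive integers $p_n\leq t_n$, with $(p_n)$ strictly
increasing, such that for every $n$ the set
\[
\{0\leq i\leq t_n: a_i\neq a_{i-p_n}\}
\]
is covered by disjoint intervals $I_{n,1},\ldots,I_{n,m}\subseteq[0,t_n]$ with
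$\sum_j|I_{n,j}|\leq\theta t_n$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:rdio} with $0<\epsilon<\theta-1/\rho$, and put
$p_n=s_n-r_n\leq t_n$. Condition (ii) compares $a_i$ with $a_{i-p_n}$ for
$s_n<i\leq t_n$. So, for large $n$, our set is covered by $[0,s_n]$ and $\delta$
other intervals, and their union has at most
$t_n/\rho+1+\epsilon t_n\leq\theta t_n$ elements. Write this union as
$m=\delta+1$ disjoint intervals and pass to a subsequence.
\end{proof}

\section{Transcendence result}\label{sec:A}

\subsection{Diophantine prerequisites}\label{sec:prereq}

For a place $w$ of $K$ above the place $p$ of $\mathbb Q$, we normalize
$|\cdot|_w$ so that it restricts to
$|\cdot|_p^{[K_w:\mathbb Q_p]/[K:\mathbb Q]}$ on $\mathbb Q$. The triangle
inequality and the product formula then hold. We extend each $|\cdot|_w$ to
$\overline{\mathbb Q}$; for $w=v$ we do so by viewing $\overline{\mathbb Q}$
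inside an algebraic closure of $K_v$. For non-zero $\bx\in K^q$ and for
$x\in K$, put
\[
|\bx|_w=\max_i|x_i|_w,\quad \HH(\bx)=\prod_w|\bx|_w,\quad \HH(x)=\HH(1,x),\quad
N(x)=\prod_{w\in\cS}|x|_w.
\]
We write $\OS$ for the ring of $\cS$-integers.

\begin{customtheorem}{S}[The Subspace Theorem]\label{thm:S}
Let $q\geq2$ and $\eta>0$. For each $w\in\cS$, let $L_{1,w},\ldots,L_{q,w}$ be
independent linear forms in $q$ variables over $\overline{\mathbb Q}$. Then
finitely many hyperplanes of $K^q$ contain all non-zero $\bx\in\OS^q$ with
\[
\prod_{w\in\cS}\prod_{i=1}^q|L_{i,w}(\bx)|_w<\HH(\bx)^{-\eta}.
\]
\end{customtheorem}

This is \cite[Theorem~7.2.2]{BG} restricted to $\cS$-integral vectors, for which
$\HH(\bx)\leq\prod_{w\in\cS}|\bx|_w$.

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

Enlarge $\cS$ so that $\beta$ is an $\cS$-unit. Then $v\in\cS$, and the product
formula gives
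\begin{equation}\label{eq:beta}
N(\beta)=1,\qquad \prod_{w\in\cS}\max\{1,|\beta|_w^{-1}\}=\HH(\beta).
\end{equation}
By hypothesis, $(*)_\rho$ holds for some $\rho$ with
$\HH(\beta)^{1/\rho}<|\beta|_v$. Fix $\theta>1/\rho$ and $\eta>0$ such that
\begin{equation}\label{eq:eta}
\HH(\beta)^{\theta+\eta}<|\beta|_v.
\end{equation}
With the data of Lemma~\ref{lem:blocks}, define the $\cS$-integers
\[
u_n=\beta^{-p_n},\qquad
y_{n,j}=\sum_{i\in I_{n,j}}(a_i-a_{i-p_n})\beta^{-i},\qquad
y_n=\sum_{j=1}^m y_{n,j}.
\]
For $J\subseteq\{1,\ldots,m\}$, put
$\bx_{n,J}=\bigl(1,u_n,(y_{n,j})_{j\in J}\bigr)$.

\medskip
\noindent\emph{Step 1: estimates.}
Let $A_i=2\max_{0\leq k\leq i}\HH(a_k)$. Then $A_i=e^{o(i)}$, and both $|a_i|_w$
and $|a_i-a_{i-p_n}|_w$ are at most $A_i$ for all $n$ and $w$. So the series
defining $\xi$ converges, and
\begin{equation}\label{eq:tail}
|(1-u_n)\xi-y_n|_v=\Bigl|\sum_{i>t_n}(a_i-a_{i-p_n})\beta^{-i}\Bigr|_v
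\leq|\beta|_v^{-t_n}e^{o(t_n)}.
\end{equation}
If $I_{n,j}$ is empty, then $y_{n,j}=0$. Otherwise $I_{n,j}=[k,\ell]$ with
$0\leq k\leq\ell\leq t_n$, and
\begin{align*}
|y_{n,j}|_w
&\leq(t_n+1)A_{t_n}\,|\beta|_w^{-k}\max\{1,|\beta|_w^{-1}\}^{\ell-k}\\
&\leq(t_n+1)A_{t_n}\max\{1,|\beta|_w^{-1}\}^{t_n}.
\end{align*}
The last expression also bounds $1$ and $|u_n|_w$. We multiply each of the two
bounds over $w\in\cS$ and use~\eqref{eq:beta}. The first gives
$N(y_{n,j})\leq\HH(\beta)^{|I_{n,j}|}e^{o(t_n)}$, and the second bounds the
height. Thus
\begin{equation}\label{eq:size}
\prod_{j\in J}N(y_{n,j})\leq\HH(\beta)^{\theta t_n}e^{o(t_n)},\qquad
\HH(\bx_{n,J})\leq\HH(\beta)^{t_n}e^{o(t_n)}.
\end{equation}
By \eqref{eq:eta}, \eqref{eq:tail} and \eqref{eq:size}, for every $J$ and all
large $n$,
\begin{equation}\label{eq:key}
|(1-u_n)\xi-y_n|_v\prod_{j\in J}N(y_{n,j})<\HH(\bx_{n,J})^{-\eta}.
\end{equation}

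\medskip
\noindent\emph{Step 2: a shortest relation.}
Suppose that $\xi$ is algebraic and $\xi\notin K$. Choose a set $J$ of least
cardinality for which there are $b,b',b_j\in K$, independent of $n$, such that
\begin{equation}\label{eq:rel}
y_n=b+b'u_n+\sum_{j\in J}b_jy_{n,j}
\end{equation}
for infinitely many $n$. Such a set exists, since $\{1,\ldots,m\}$ qualifies.
For these $n$ we have $(1-u_n)\xi-y_n=L(\bx_{n,J})$, where
\begin{equation}\label{eq:L}
L=(\xi-b)X-(\xi+b')U-\sum_{j\in J}b_jY_j.
\end{equation}
Since $\xi\notin K$, we have $\xi-b\neq0$, so the forms $L,U,(Y_j)_{j\in J}$ are
independent. Take these forms at $v$, and the coordinates $X,U,(Y_j)_{j\in J}$
at the other places of $\cS$. As $N(u_n)=1$, the double product of
Theorem~\ref{thm:S} at $\bx_{n,J}$ is the left side of~\eqref{eq:key}. Hence
there are $\gamma,\gamma',\gamma_j\in K$, not all zero, such that
\[
\gamma+\gamma'u_n+\sum_{j\in J}\gamma_jy_{n,j}=0
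\]
for infinitely many of the $n$ satisfying~\eqref{eq:rel}. The $u_n$ are pairwise
distinct, so there must be some $j\in J$ with $\gamma_j\neq0$. Solving for
$y_{n,j}$ and substituting in~\eqref{eq:rel}, we obtain a relation of the same
kind for $J\setminus\{j\}$. This contradicts the choice of $J$. \qed

\begin{remark}
The proof uses only the conclusion of Lemma~\ref{lem:blocks}, for a single
$\theta<\log|\beta|_v/\log\HH(\beta)$. In particular, the density of the noise
need not be arbitrarily small. On the other hand, the proof does not describe
$\xi$ when $\xi\in K$. Gap arguments remain useful for that separate question;
see \cite[Remark~3.8]{Ng} and~\cite{LOW,SS}.
\end{remark}

\section{Transcendence measure result}\label{sec:B}

\subsection{Diophantine prerequisites}

We use Liouville's inequality $|x|_v\geq\HH(x)^{-[K(x):K]}$ for non-zero
algebraic $x$, which follows from the product formula in $K(x)$. We also use the
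following special case of \cite[Theorem~3.3]{EF}.

\begin{customtheorem}{EF}[Evertse--Ferretti]\label{thm:EF}
Let $q\geq2$ and $0<\varepsilon\leq1$. For each $w\in\cS$, let
$L_{1,w},\ldots,L_{q,w}$ be linear forms in $q$ variables over
$\overline{\mathbb Q}$ with determinant $1$. Suppose that the coefficient vector
$\mathbf l$ of each form satisfies $[K(\mathbf l):K]\leq d$ and
$\HH(1,\mathbf l)\leq H^*$. Let $\mu_{i,w}\geq0$ be real numbers with sum
$q+\varepsilon$. Consider the non-zero $\bx\in K^q$ with
$\HH(\bx)\geq\max\{H^*,q^{q/\varepsilon}\}$ and
\[
|L_{i,w}(\bx)|_w\leq|\bx|_w\,\HH(\bx)^{-\mu_{i,w}}
\qquad(1\leq i\leq q,\ w\in\cS).
\]
Outside one proper subspace of $K^q$, their heights lie in at most $C\log4d$
real intervals $[Q,Q^{C\log4d})$ with $Q>1$. Here $C$ depends only on $q$,
$|\cS|$ and $\varepsilon$.
\end{customtheorem}

A standard rounding argument, which goes back to Mahler, turns this into a
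statement about products.

\begin{corollary}\label{cor:EF}
Let the forms be as above, and let $\eta>0$. There is $C=C(q,|\cS|,\eta)>1$ with
the following property. Consider the non-zero $\bx\in\OS^q$ such that
$\HH(\bx)\geq CH^*$, $\ |L_{i,w}(\bx)|_w\leq|\bx|_w$ for all $i,w$, and
\[
\prod_{w\in\cS}\prod_{i=1}^q|L_{i,w}(\bx)|_w\leq\HH(\bx)^{-\eta/2}.
\]
Outside at most $C$ proper subspaces of $K^q$, their heights lie in at most
$C\log4d$ real intervals $[Q,Q^{C\log4d})$ with $Q>1$.
\end{corollary}

\begin{proof}
Fix an integer $M\geq2(q|\cS|+1)/\eta$. Write
$|L_{i,w}(\bx)|_w=|\bx|_w\HH(\bx)^{-f_{i,w}}$ with $f_{i,w}\in[0,\infty]$. Then
$\sum f_{i,w}\geq q+\eta/2$, whence $\sum\lfloor Mf_{i,w}\rfloor\geq Mq+1$. So
there are integers $0\leq g_{i,w}\leq Mf_{i,w}$ with sum $Mq+1$. The number of
possible tuples $(g_{i,w})$ is bounded in terms of $q$, $|\cS|$ and $M$. Apply
Theorem~\ref{thm:EF} to each of them, with $\mu_{i,w}=g_{i,w}/M$ and
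$\varepsilon=1/M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We keep the notation of \S\ref{sec:proofA}. Implied constants are independent of
$n$, $\alpha$ and $d$.

In the proof of Lemma~\ref{lem:blocks}, Condition $(**)_\rho$ provides $B\geq2$
such that $t_n\leq Bp_n$ and $t_{n+1}\leq Bt_n$ for large $n$. We choose the
subsequence there by passing from $n$ to the first $n'>n$ with $t_{n'}>Bt_n$.
Then $t_{n'}\leq B^2t_n$ and $p_{n'}>t_n\geq p_n$. Since
$\hh(\bx_{n,J})\geq\hh(u_n)=p_n\hh(\beta)$, we may therefore assume, in view
of~\eqref{eq:size}, that
\begin{equation}\label{eq:growth}
2t_n\leq t_{n+1}\ll t_n,\qquad \hh(\bx_{n,J})\asymp t_n\quad\text{for all }J.
\end{equation}

Let $\alpha\notin K$ have degree at most $d$. By Theorem~\ref{thm:A},
$\alpha\neq\xi$. Put $\lambda=\log(2\HH(\alpha))$ and $D=(\log4d)(\log\log4d)$,
and consider the finite set of consecutive indices
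\[
\mathcal N=\{n: t_n\geq\lambda\text{ and }|\xi-\alpha|_v\leq|\beta|_v^{-t_n}\}.
\]
As $|1-u_n|_v\leq2$, the bound~\eqref{eq:tail} holds on $\mathcal N$ for
$|(1-u_n)\alpha-y_n|_v$, uniformly in $\alpha$. After discarding finitely many
initial terms of our sequences, independently of $\alpha$, we obtain as in
Step~1
\begin{equation}\label{eq:keyalpha}
|(1-u_n)\alpha-y_n|_v\,\max\Bigl\{1,\prod_{j\in J}N(y_{n,j})\Bigr\}
\leq\HH(\bx_{n,J})^{-\eta}
\end{equation}
for all $n\in\mathcal N$ and all $J$.

It suffices to show that $|\mathcal N|\ll D$. Indeed, let $n_0$ be the first
index with $t_{n_0}\geq\lambda$, so that $t_{n_0}\ll\lambda$. The index
$n_1=n_0+|\mathcal N|$ is not in $\mathcal N$, and~\eqref{eq:growth} then gives
\[
-\log|\xi-\alpha|_v<t_{n_1}\log|\beta|_v\leq e^{O(D)}\lambda
\leq(2d)^{c\log\log4d}\lambda
\]
for a suitable $c$, as required.

Say that $\mathcal M\subseteq\mathcal N$ has \emph{level} $k$ if there are a set
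$J$ with $|J|=k$ and a vector $\mathbf b=(b,b',(b_j)_{j\in J})$ over $K$ such
that every $n\in\mathcal M$ satisfies~\eqref{eq:rel} and
$t_n\geq\hh(1,\mathbf b)$. Let $F_k$ be the largest size of a set of level $k$,
and put $F_{-1}=0$. Since $F_m=|\mathcal N|$, the following claim finishes the
proof.

\begin{claim}
For $0\leq k\leq m$, we have $F_k\ll D+F_{k-1}$.
\end{claim}

\begin{proof}
Let $\mathcal M$ be non-empty of level $k$, and put
$\tau=\min_{n\in\mathcal M}t_n$. Then $\hh(\alpha-b)\leq\lambda+\hh(b)\leq2\tau$.
Since $\alpha\notin K$, Liouville's inequality gives
$|\alpha-b|_v\geq e^{-2d\tau}$. In~\eqref{eq:L}, replace $\xi$ by $\alpha$ and
divide by $\alpha-b$, and call the resulting form $L'$. With $L'$ in place of
$L$, the systems of forms in Step~2 have determinant $1$ and coefficients in
$K(\alpha)$, and we can take $\log H^*\ll\tau$.

Let $C$ be the constant of Corollary~\ref{cor:EF} for $q=k+2$.
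By~\eqref{eq:growth}, all but $O(\log4d)$ indices $n\in\mathcal M$ satisfy
\[
\HH(\bx_{n,J})\geq\max\{CH^*,e^{4d\tau/\eta}\}.
\]
For these, \eqref{eq:keyalpha} shows that both the double product and
$|L'(\bx_{n,J})|_v$ are at most $\HH(\bx_{n,J})^{-\eta/2}$. In particular
$|L'(\bx_{n,J})|_v\leq1\leq|\bx_{n,J}|_v$, so the corollary applies. Again
by~\eqref{eq:growth}, each of its intervals contains $\HH(\bx_{n,J})$ for only
$O(\log\log4d)$ indices. Thus, after $O(D)$ indices are removed, $\mathcal M$
splits into $O(1)$ sets, on each of which the vectors $\bx_{n,J}$ span a proper
subspace.

Let $\mathcal M'$ be one of these sets. For $n\in\mathcal M'$, let $V_n$ be the
span of the $\bx_{i,J}$ with $i\in\mathcal M'$ and $i\leq n$. These spaces
increase with $n$, so $\mathcal M'$ splits into at most $k+1$ runs on which
$V_n$ is constant. Consider a run with at least two elements, the first being
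$\ell$. The proper subspace $V_\ell$ has a basis whose entries have logarithmic
height $O(t_\ell)$. By Cramer's rule, it is annihilated by a non-zero linear
form over $K$ whose coefficients have logarithmic height $O(t_\ell)$. This form
involves some $Y_j$, because the $u_n$ are distinct. Eliminating $y_{n,j}$ as in
Step~2 gives a relation~\eqref{eq:rel} for $J\setminus\{j\}$, valid on the whole
run, with coefficients of logarithmic height $O(t_\ell+\tau)=O(t_\ell)$.
By~\eqref{eq:growth}, the run has level $k-1$ once its first $O(1)$ elements are
deleted.

Every run therefore has at most $F_{k-1}+O(1)$ elements. There are $O(1)$ runs
in all, which proves the claim and Theorem~\ref{thm:B}.
\end{proof}

\end{document}
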